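\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sect}{\Gamma^\infty}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dL}{\dif_L}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Direct Proof of the Obstruction Theorem for\\
  Formal Deformations of Dirac Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

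\begin{document}

\maketitle

\begin{abstract}
  Keller and Waldmann proved that the obstruction to extending a
  formal deformation of a Dirac structure by one order is a class in
  its third Lie algebroid cohomology. We derive their theorem,
  including the formula for the obstruction, from the three axioms of
  a Courant algebroid. The cocycle property takes two steps: we pair
  the Jacobi identity with a fourth section, and we expand one
  vanishing scalar product. No connection, super-Poisson bracket,
  spinor bundle or $L_\infty$-algebra is needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Intro}

The bracket and the fiber metric of a Courant algebroid combine into
the expression
\[
  C(x,y,z) = \scal{[x,y],z}.
\]
On an isotropic subbundle $C$ is a three-form. If the subbundle has
half the rank of the algebroid, it is a Dirac structure exactly when
this three-form vanishes. These notions go back to Courant
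\cite{courant} and to Liu, Weinstein and Xu \cite{lwx}. The basic
examples are the graphs of closed two-forms and of Poisson tensors in
$TM\oplus T^*M$.

After choosing an isotropic complement, one describes deformations of a
Dirac structure $L$ as graphs of two-forms on $L$. The integrability
condition is quadratic if the complement is Dirac \cite{lwx} and cubic
in general \cite{roytenberg:quasi}. Dirac complements need not exist,
see \cite{arz}. Keller and Waldmann \cite[Thm.~4.9]{kw}, building on
\cite{keller}, studied the cubic equation order by order. They showed
that a solution of order $N$ determines a \emph{closed} three-form
$R_{N+1}$ on $L$, which is exact if and only if the solution extends to
order $N+1$.

The difficulty lies in the closedness, and the proofs known to us
obtain it by first encoding the Courant algebroid in a larger
structure. In \cite{kw} one chooses a connection, constructs the
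Rothstein-Poisson bracket and a cubic element $\Theta$ generating the
Courant bracket, and proves $\{\Theta,\Theta\}=0$. This is a version of
Roytenberg's description of Courant algebroids
\cite{roytenberg:thesis,roytenberg:graded}. Fr\'egier and Zambon
\cite{fz} combine that description with Voronov's higher derived
brackets \cite{voronov} to get an $L_\infty$-algebra, to which general
obstruction theory applies; see also \cite{tortorella}. Gualtieri,
Matviichuk and Scott \cite{gms} simplify the construction for exact
Courant algebroids by means of spinors and $BV_\infty$-algebras. One
can also quote the fact that two complementary isotropic subbundles
form a proto-bialgebroid
\cite{roytenberg:thesis,roytenberg:quasi,kosmann}. Among the five
components of $\{\Theta,\Theta\}=0$ which express this, listed in
classical notation in \cite{cclx}, is a Bianchi identity that implies
the closedness. A computation from the axioms alone is mentioned in
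\cite[Remark~4.10]{kw} as possible but very laborious, and is not
carried out.

The purpose of this note is to give such a computation in a few lines.
The point is not to sort the cubic equation into its homogeneous parts.
Taken as a whole, its left-hand side is $C$ restricted to the graph.
The Jacobi identity, paired with a fourth section, yields four
derivatives of $C$ and three scalar products of brackets. Since the
graph and the complement are both isotropic, each scalar product is a
sum of two values of $C$. The resulting ten terms are the ten terms of
the Cartan formula for the differential of a three-form. This is the
Bianchi identity, and its lowest order says that $R_{N+1}$ is closed.

Neither the Bianchi identity nor the identity for four sections is new
as a statement. For the skew-symmetric Courant bracket the latter is
due to Roytenberg and Weinstein \cite[Lemma~5.2]{rw}, who used it for a
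different purpose. It is also a way of saying that $C$ is a cocycle in
the standard complex of the Courant algebroid, compare
\cite{roytenberg:cd,cm}. Reading off an obstruction from the lowest
order of an identity is the classical method of deformation theory
\cite{gerstenhaber}. Our contribution is the direct passage from the
axioms to the theorem, which dispenses with all the constructions of
the previous paragraph and applies to every Courant algebroid and
complement considered in \cite{kw}.

Section~\ref{sec:General} fixes the definitions, and
Section~\ref{sec:Bianchi} contains the argument just sketched. In
Section~\ref{sec:Formal} we write out the cubic equation, deduce the
theorem and give examples. Appendix~\ref{sec:Comparison} only checks
that our notation agrees with that of \cite{kw}, signs included.

\smallskip
\noindent\textbf{Conventions:} We write
$\Omega^k(L)=\sect(\Wedge^kL^*)$ and $\eta a=\eta(a,\cdot\,)$ for
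$\eta\in\Omega^2(L)$, $a\in\sect(L)$. Wedge products of one-forms are
evaluated as determinants, and $\cyc$ is the sum over the three cyclic
permutations of $a,b,c$.

\section{Preliminaries on Dirac Structures in Courant Algebroids}
\label{sec:General}

This section collects the standard notions that enter the statement of
the theorem, see \cite{courant,lwx,kw}.

\subsection{Courant Algebroids}

\begin{definition}
  A Courant algebroid consists of a vector bundle $E\to M$, a
  nondegenerate symmetric bilinear form $\scal{\cdot,\cdot}$ on $E$, a
  bundle map $\rho:E\to TM$ and an $\R$-bilinear bracket on $\sect(E)$
  such that, with $C(x,y,z)=\scal{[x,y],z}$,
  \begin{align}
    [x,[y,z]] &= [[x,y],z]+[y,[x,z]], \label{eq:Jacobi}\\
    C(x,y,z)+C(y,x,z) &= \rho(z)\scal{x,y}, \label{eq:First}\\
    C(x,y,z)+C(x,z,y) &= \rho(x)\scal{y,z} \label{eq:Last}
  \end{align}
  for all $x,y,z\in\sect(E)$.
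\end{definition}

Applying \eqref{eq:First} and then \eqref{eq:Last} gives
\begin{equation}
  \label{eq:Rotate}
  C(x,y,z)=C(y,z,x)+\rho(z)\scal{x,y}-\rho(y)\scal{x,z}.
\end{equation}
Replacing $y$ by $fy$ in \eqref{eq:Last} gives the Leibniz rule
$[x,fy]=f[x,y]+(\rho(x)f)y$. On sections of an isotropic subbundle, $C$
is alternating by \eqref{eq:First} and \eqref{eq:Last}. Being
$C^\infty(M)$-linear in its last argument, it is therefore a three-form
on that subbundle.

\subsection{Dirac Structures}
\label{subsec:Dirac}

A Dirac structure is a maximally isotropic subbundle $L\subseteq E$
with $[\sect(L),\sect(L)]\subseteq\sect(L)$. From now on, as in
\cite[Thm.~4.9]{kw}, let $E=L\oplus L^*$ with the natural pairing as
bilinear form and with $L$ a Dirac structure. Thus $L^*$ is isotropic,
but its sections need not be closed under the bracket. The bundle $L$
is a Lie algebroid, with differential
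\begin{equation}
  \label{eq:Cartan}
  \begin{split}
    (\dL\alpha)(a_0,\ldots,a_k)
    ={}& \sum_i(-1)^i\rho(a_i)\,\alpha(\ldots,\widehat{a_i},\ldots)\\
    &+\sum_{i<j}(-1)^{i+j}
    \alpha([a_i,a_j],\ldots,\widehat{a_i},\ldots,\widehat{a_j},\ldots).
  \end{split}
\end{equation}

Two more operations appear in the formula for the obstruction. The
first is the Schouten-Nijenhuis bracket of $L^*$. For
$\sigma,\tau\in\sect(L^*)$ and $f\in C^\infty(M)$ it is given by
$[\sigma,\tau]_\gamma=\pr_{L^*}[\sigma,\tau]$ and
$[\sigma,f]_\gamma=\rho(\sigma)f$. It is extended to
$\Omega^\bullet(L)$ by the rules
\begin{equation}
  \label{eq:Schouten}
  \begin{split}
    [P,Q]_\gamma &= -(-1)^{(p-1)(q-1)}[Q,P]_\gamma,\\
    [P,Q\wedge S]_\gamma
    &= [P,Q]_\gamma\wedge S+(-1)^{(p-1)q}\,Q\wedge[P,S]_\gamma,
  \end{split}
\end{equation}
where $p,q$ are the degrees of $P,Q$. The second is a triple bracket of
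two-forms, built from $\phi=-C|_{L^*}\in\sect(\Wedge^3L)$. Writing
$\phi$ locally as a sum of terms $s_1\wedge s_2\wedge s_3$, one defines
$[\eta_1,\eta_2,\eta_3]_\phi\in\Omega^3(L)$ as the sum of the
corresponding terms
\begin{equation}
  \label{eq:Triple}
  \sum_{\pi\in S_3}
  \eta_{\pi(1)}s_1\wedge\eta_{\pi(2)}s_2\wedge\eta_{\pi(3)}s_3.
\end{equation}
We shall use no Jacobi-type identity for these two brackets, and no
compatibility with $\dL$.

\section{The Bianchi Identity for Graphs}
\label{sec:Bianchi}

This section is the core of the proof. We first rewrite the Jacobi
identity and then restrict it to the graph of a two-form.

\begin{lemma}[cf.\ {\cite[Lemma~5.2]{rw}}]
  \label{lemma:Four}
  For all $x,y,z,w\in\sect(E)$,
  \begin{equation}
    \label{eq:Four}
    \begin{split}
      &\rho(x)C(y,z,w)-\rho(y)C(x,z,w)
      +\rho(z)C(x,y,w)-\rho(w)C(x,y,z)\\
      &\qquad-\scal{[x,y],[z,w]}+\scal{[x,z],[y,w]}
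      -\scal{[x,w],[y,z]}=0.
    \end{split}
  \end{equation}
\end{lemma}
\begin{proof}
  Using \eqref{eq:Last} twice and \eqref{eq:Rotate} once, we have
  \begin{align*}
    C(x,[y,z],w) &= \rho(x)C(y,z,w)-\scal{[x,w],[y,z]},\\
    C(y,[x,z],w) &= \rho(y)C(x,z,w)-\scal{[y,w],[x,z]},\\
    C([x,y],z,w) &= \scal{[z,w],[x,y]}+\rho(w)C(x,y,z)-\rho(z)C(x,y,w).
  \end{align*}
  By \eqref{eq:Jacobi} the first line is the sum of the other two.
\end{proof}

Let $\eta\in\Omega^2(L)$ be arbitrary. For $a,b,c\in\sect(L)$ put
\begin{equation}
  \label{eq:Graph}
  a^\eta=a+\eta a,\qquad
  [a,b]_\eta=\pr_L[a^\eta,b^\eta],\qquad
  F_\eta(a,b,c)=C(a^\eta,b^\eta,c^\eta).
\end{equation}
The $a^\eta$ are the sections of the graph of $\eta$, which is its own
orthogonal space. Hence $F_\eta\in\Omega^3(L)$, and the graph is a
Dirac structure if and only if $F_\eta=0$. Define $\dif_\eta$ by
formula \eqref{eq:Cartan}, with $\rho(a_i^\eta)$ in place of
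$\rho(a_i)$ and $[a_i,a_j]_\eta$ in place of $[a_i,a_j]$. This operator
depends polynomially on $\eta$ and equals $\dL$ for $\eta=0$.

\begin{proposition}[Bianchi identity]
  \label{prop:Bianchi}
  For every $\eta\in\Omega^2(L)$ one has $\dif_\eta F_\eta=0$.
\end{proposition}
\begin{proof}
  Let $a,b,c,e\in\sect(L)$. The sections
  \[
    [a^\eta,b^\eta]-([a,b]_\eta)^\eta
    \qquad\text{and}\qquad
    [c^\eta,e^\eta]-([c,e]_\eta)^\eta
  \]
  lie in $L^*$, so their scalar product is zero. Expanding it, and
  using that the graph is isotropic, we get
  \begin{equation}
    \label{eq:Split}
    \scal{[a^\eta,b^\eta],[c^\eta,e^\eta]}
    =F_\eta([a,b]_\eta,c,e)+F_\eta([c,e]_\eta,a,b).
  \end{equation}
  Now take $(x,y,z,w)=(a^\eta,b^\eta,c^\eta,e^\eta)$ in
  \eqref{eq:Four}. The first line consists of the four anchor terms of
  $(\dif_\eta F_\eta)(a,b,c,e)$. By \eqref{eq:Split}, the second line
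  consists of its six bracket terms, with the signs prescribed by
  \eqref{eq:Cartan}.
\end{proof}

\section{Formal Deformations of Dirac Structures}
\label{sec:Formal}

We now express $F_\eta$ through the operations of
Section~\ref{subsec:Dirac} and let $\eta$ depend on a parameter.

\subsection{The Deformation Equation}

The following expansion is known \cite{lwx,roytenberg:quasi,kw}. We
include a proof so that the argument is self-contained.

\begin{lemma}
  \label{lemma:Expansion}
  For every $\eta\in\Omega^2(L)$,
  \begin{equation}
    \label{eq:Expansion}
    F_\eta=\dL\eta+\frac12[\eta,\eta]_\gamma
    +\frac16[\eta,\eta,\eta]_\phi.
  \end{equation}
\end{lemma}
\begin{proof}
  We sort $C(a+\eta a,b+\eta b,c+\eta c)$ by the degree in $\eta$. Each
  homogeneous part is a three-form, and the constant part vanishes
  because $L$ is Dirac.

  \emph{Linear part.} By \eqref{eq:Rotate} and \eqref{eq:Last} its
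  three terms are
  \begin{align*}
    C(\eta a,b,c) &= -\eta([b,c],a)+\rho(c)\eta(a,b)+\rho(b)\eta(c,a),\\
    C(a,\eta b,c) &= -\eta([c,a],b)+\rho(a)\eta(b,c),\\
    C(a,b,\eta c) &= -\eta([a,b],c).
  \end{align*}
  They add up to $(\dL\eta)(a,b,c)$.

  \emph{Cubic part.} This is $-\phi(\eta a,\eta b,\eta c)$. It equals
  $\frac16[\eta,\eta,\eta]_\phi(a,b,c)$ by \eqref{eq:Triple}, since the
  skew-symmetry of $\eta$ gives
  \[
    (\eta s_1\wedge\eta s_2\wedge\eta s_3)(a,b,c)
    =-(s_1\wedge s_2\wedge s_3)(\eta a,\eta b,\eta c).
  \]

  \emph{Quadratic part.} Besides $C(\eta a,\eta b,c)$ it contains
  \begin{align*}
    C(a,\eta b,\eta c)
    &= C(\eta b,\eta c,a)-\rho(\eta c)\eta(a,b)-\rho(\eta b)\eta(c,a),\\
    C(\eta a,b,\eta c)
    &= C(\eta c,\eta a,b)-\rho(\eta a)\eta(b,c).
  \end{align*}
  So it equals $\frac12B(\eta,\eta)$, where the symmetric bilinear map
  $B:\Omega^2(L)\times\Omega^2(L)\to\Omega^3(L)$ is
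  \[
    B(\xi,\eta)(a,b,c)=\cyc\Big(
    \scal{[\xi a,\eta b]_\gamma+[\eta a,\xi b]_\gamma,c}
    -\rho(\xi a)\eta(b,c)-\rho(\eta a)\xi(b,c)\Big).
  \]
  This is the usual formula for $[\xi,\eta]_\gamma$, which one checks
  as follows. By \eqref{eq:Schouten} we have
  $[\xi,f]_\gamma(a)=\rho(\xi a)f$, so the Leibniz rule gives
  $B(\xi,f\eta)=fB(\xi,\eta)+[\xi,f]_\gamma\wedge\eta$. Hence the
  symmetric map $B-[\cdot,\cdot]_\gamma$ is $C^\infty(M)$-bilinear. It
  thus suffices to take $a,b,c$ from a local frame of $L$, and
  $\xi=\sigma_1\wedge\sigma_2$, $\eta=\tau_1\wedge\tau_2$ with factors
  from the dual frame. Then $\xi a=\sum_i(-1)^i\sigma_{3-i}(a)\sigma_i$
  has constant coefficients, as does $\eta a$, and the anchor terms
  vanish. What remains is
  \[
    B(\xi,\eta)=\sum_{i,j=1}^2(-1)^{i+j}
    [\sigma_i,\tau_j]_\gamma\wedge\sigma_{3-i}\wedge\tau_{3-j},
  \]
  and this is $[\xi,\eta]_\gamma$ by \eqref{eq:Schouten}.
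\end{proof}

\subsection{The Obstruction Theorem}

\begin{theorem}[Keller, Waldmann {\cite[Thm.~4.9]{kw}}]
  \label{theorem:Main}
  Suppose that $L$ is a Dirac structure in the Courant algebroid
  $E=L\oplus L^*$ and that $\omega_t=t\omega_1+\cdots+t^N\omega_N$,
  with $\omega_i\in\Omega^2(L)$, is a deformation of order $N$, that
  is,
  \begin{equation}
    \label{eq:OrderN}
    \dL\omega_t+\frac12[\omega_t,\omega_t]_\gamma
    +\frac16[\omega_t,\omega_t,\omega_t]_\phi\equiv0\pmod{t^{N+1}}.
  \end{equation}
  Then the three-form
  \begin{equation}
    \label{eq:R}
    R_{N+1}=-\frac12\sum_{i=1}^N[\omega_i,\omega_{N+1-i}]_\gamma
    -\frac16\sum_{\substack{i+j+k=N+1\\ i,j,k\geq1}}
    [\omega_i,\omega_j,\omega_k]_\phi
  \end{equation}
  satisfies $\dL R_{N+1}=0$. For $\omega_{N+1}\in\Omega^2(L)$, the sum
  $\omega_t+t^{N+1}\omega_{N+1}$ is a deformation of order $N+1$ if and
  only if $\dL\omega_{N+1}=R_{N+1}$. In particular, an extension to
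  order $N+1$ exists precisely when $R_{N+1}$ is exact.
\end{theorem}
\begin{proof}
  Since $\omega_t$ has no constant term, Lemma~\ref{lemma:Expansion}
  and \eqref{eq:OrderN} give
  \begin{equation}
    \label{eq:Leading}
    F_{\omega_t+t^{N+1}\omega_{N+1}}
    \equiv t^{N+1}(\dL\omega_{N+1}-R_{N+1})\pmod{t^{N+2}}.
  \end{equation}
  This proves the criterion for extensions. By
  Proposition~\ref{prop:Bianchi}, $\dif_{\omega_t}F_{\omega_t}$
  vanishes for every real $t$, hence as a polynomial in $t$. As
  $\dif_{\omega_t}\equiv\dL$ modulo $t$, equation \eqref{eq:Leading}
  with $\omega_{N+1}=0$ shows that its coefficient of $t^{N+1}$ is
  $-\dL R_{N+1}$.
\end{proof}

\begin{remark}
  Only the linear part of \eqref{eq:Expansion} matters for this
  argument. If one defines $-R_{N+1}$ as the coefficient of $t^{N+1}$
  in $F_{\omega_t}$, the brackets $[\cdot,\cdot]_\gamma$ and
  $[\cdot,\cdot,\cdot]_\phi$ never have to be introduced. They serve
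  only to write that coefficient in the form \eqref{eq:R}.
\end{remark}

The same description of $R_{N+1}$ yields the following fact, which also
follows from the $L_\infty$-isomorphisms of \cite{gms,tortorella}. The
change of variables in the proof is the one used in \cite{gms}.

\begin{corollary}
  The class $[R_{N+1}]\in H^3(L)$ does not change if the graph of
  $\omega_t$ is described by means of another isotropic complement of
  $L$.
\end{corollary}
\begin{proof}
  The new complement is $\{\sigma+\varepsilon\sigma:\sigma\in L^*\}$
  for a bundle map $\varepsilon:L^*\to L$. We mark the objects defined
  with it by a prime. The new $L$-component of $a+\omega_ta$ is $A_ta$,
  where $A_t=\mathrm{id}-\varepsilon\omega_t$ is invertible as a formal
  power series. The graph is therefore described by the formal two-form
  $\omega'_t=\omega_tA_t^{-1}$, and
  $F_{\omega_t}(a,b,c)=F'_{\omega'_t}(A_ta,A_tb,A_tc)$. Since
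  $A_0=\mathrm{id}$, we get $F'_{\omega'_t}\equiv-t^{N+1}R_{N+1}$
  modulo $t^{N+2}$. So the terms of $\omega'_t$ up to $t^N$ form a
  deformation of order $N$, and \eqref{eq:Leading} gives
  $R'_{N+1}=R_{N+1}+\dL\omega'_{N+1}$.
\end{proof}

\subsection{Examples: Two-Forms and Bivector Fields}

We close with the two summands of $E=TM\oplus T^*M$, equipped with the
standard bracket
$[X+\alpha,Y+\beta]=[X,Y]+\mathcal{L}_X\beta-i_Y\dif\alpha$.

\begin{example}
  For $L=TM$ with complement $T^*M$ one has $F_\eta=\dif\eta$ and
  $\dif_\eta=\dif$. The Bianchi identity reads $\dif\dif\eta=0$, and
  all $R_{N+1}$ vanish. This case also illustrates the separate
  observation of \cite[Sect.~4.5]{kw} that $H^2(L)$ does not classify
  first order deformations up to formal diffeomorphisms. Indeed, such
  diffeomorphisms fix the zero form. So $t\,\dif x\wedge\dif y$ is a
  nontrivial deformation on $M=\R^2$, although $H^2(L)=0$.
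\end{example}

\begin{example}
  For $L=T^*M$ with complement $TM$ one has $\dL=0$ and $\phi=0$, and
  $[\cdot,\cdot]_\gamma$ is the Schouten-Nijenhuis bracket of
  multivector fields. Every bivector field $\omega_1$ gives a
  deformation of order one, with
  $R_2=-\frac12[\omega_1,\omega_1]_\gamma$. It is obstructed unless
  $\omega_1$ is a Poisson tensor.
\end{example}

\appendix

\section{Comparison with the Derived Bracket Notation}
\label{sec:Comparison}

In \cite{kw} the two brackets of Section~\ref{subsec:Dirac} are written
as $\{\{P,\gamma\},Q\}$ and $\{\{\{\phi,\eta_1\},\eta_2\},\eta_3\}$,
with the same $\phi$ as above. Here $\{\cdot,\cdot\}$ is an even
super-Poisson bracket. Its local generators are coordinates $q^i$ on
$M$, even momenta $r_i$, and dual frames $a_\alpha$ of $L$ and
$a^\alpha$ of $L^*$. Up to graded skew-symmetry, their only nonzero
brackets are $\{q^i,r_j\}=\delta^i_j$ and
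$\{a^\alpha,a_\beta\}=\delta^\alpha_\beta$. The element $\gamma$ is
\[
  \gamma=-r_i\,\rho^i(a^\alpha)\,a_\alpha
  -\frac12c^{\alpha\beta}_\kappa\,a_\alpha\wedge a_\beta\wedge a^\kappa,
  \qquad
  c^{\alpha\beta}_\kappa=C(a^\alpha,a^\beta,a_\kappa),
\]
where repeated indices are summed.

From $\{a^\alpha,\gamma\}=-r_i\rho^i(a^\alpha)
-c^{\alpha\beta}_\kappa a_\beta\wedge a^\kappa$ we get
\[
  \{\{a^\alpha,\gamma\},f\}=\rho(a^\alpha)f,
  \qquad
  \{\{a^\alpha,\gamma\},a^\beta\}=c^{\alpha\beta}_\kappa a^\kappa
  =\pr_{L^*}[a^\alpha,a^\beta].
\]
Since $\{P,Q\}=0$ for $P,Q\in\Omega^\bullet(L)$, the graded Jacobi and
Leibniz rules show that $\{\{P,\gamma\},Q\}$ obeys
\eqref{eq:Schouten}. Hence it equals $[P,Q]_\gamma$.

For $\eta\in\Omega^2(L)$, the map $\{\cdot,\eta\}$ is an even
derivation which kills $\Omega^\bullet(L)$ and sends $s\in\sect(L)$ to
$\eta s$. Three such derivations turn $s_1\wedge s_2\wedge s_3$ into
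\eqref{eq:Triple}, so the triple brackets agree as well. Thus
\eqref{eq:OrderN} and \eqref{eq:R} are exactly the equation and the
obstruction of \cite[Thm.~4.9]{kw}.

\end{document}
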